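# Lie algebras of locally SIN groups of unitary operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Matsuzawa proved that every closed subgroup of the unitary group of a finite von Neumann algebra has a complete topological Lie algebra. We remove the von Neumann algebra from this theorem. The conclusion holds for every closed subgroup of $U(H)$ on which the conjugations by elements near the identity are equicontinuous. An operator inequality, proved with a random walk on the group, takes the place of the trace. As an application, we characterize the closed subgroups of $U(H)$ that are Banach–Lie groups in the strong operator topology.

## 1. Introduction

Let $H$ be a complex Hilbert space of any dimension, with inner product linear in the first variable. Give $U(H)$ the strong operator topology. For a closed subgroup $G\le U(H)$ put
$$\mathfrak g=\{X \text{ skew-adjoint}: e^{tX}\in G\text{ for all }t\in\mathbb R\}.$$
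We give $\mathfrak g$ the strong resolvent topology. A net $X_\alpha$ converges to $X$ if and only if $e^{tX_\alpha}\to e^{tX}$ strongly, locally uniformly in $t$. Indeed, resolvent convergence gives $f(X_\alpha)\to f(X)$ strongly for $f\in C_0(i\mathbb R)$, and the functions $e^{t(\cdot)}f$, $|t|\le T$, form a compact set. The converse follows by Laplace transform.

The problem is to decide when $\mathfrak g$ is a Lie algebra. It is not one for $G=U(\ell^2)$, where two generators can have domains with zero intersection.

### Known results

Beltiţă [4] showed that $U(M)$ has a Lie algebra when the von Neumann algebra $M$ has a faithful normal finite trace. Ando and Matsuzawa [1] proved that $\mathfrak g$ is a complete topological Lie algebra for every closed subgroup of $U(M)$, for any finite $M$. Both proofs use the algebra of operators affiliated with $M$ and its measure topology.

These groups are *SIN*: they have arbitrarily small conjugation-invariant identity neighbourhoods. Popa asked whether every closed SIN subgroup of $U(\ell^2)$ embeds in such a $U(M)$. This is true for amenable groups [2], but Ando, Matsuzawa, Thom and Törnquist [3] showed that it is false in general. So [1] does not cover all SIN groups of unitaries.

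Locally compact groups have Lie algebras for a different reason, namely the solution of Hilbert's fifth problem [10, 14]. That construction extends to pro-Lie groups [9]. Without local compactness, Enflo [7] and Rosendal [12] gave conditions under which every element near the identity lies on a one-parameter subgroup.

### New results

A topological group is *locally SIN* [12], or *locally uniform* [7], if it has an identity neighbourhood $O$ with the following property. For every identity neighbourhood $W$ there is another one, $W'$, such that $g^{-1}W'g\subset W$ for all $g\in O$. SIN groups, locally compact groups and Banach–Lie groups are all locally SIN.

For skew-adjoint $A,B$ such that $\mathcal D=\operatorname{dom}A\cap\operatorname{dom}B$ is dense, consider the skew-hermitian form
$$\theta(\eta,\zeta)=\langle A\eta,B\zeta\rangle-\langle B\eta,A\zeta\rangle\qquad(\eta,\zeta\in\mathcal D).$$
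The *weak commutator* $T_{A,B}$ is defined by $\langle T_{A,B}\eta,\zeta\rangle=\theta(\eta,\zeta)$ for $\zeta\in\mathcal D$. Its domain is the set of $\eta\in\mathcal D$ for which $\theta(\eta,\cdot)$ is bounded. It extends $AB-BA$.

**Theorem A.** *Let $G$ be a closed, locally SIN subgroup of $U(H)$.*

*(i) The intersection of the domains of countably many elements of $\mathfrak g$ is a core for each of them. Two elements of $\mathfrak g$ that agree on a dense subspace are equal.*

*(ii) For $A,B\in\mathfrak g$, the operators $A+B$ and $T_{A,B}$ are essentially skew-adjoint. Their closures, denoted $A\dotplus B$ and $[A,B]$, belong to $\mathfrak g$. Strongly, and locally uniformly in $t$,*
$$e^{t(A\dotplus B)}=\lim_{s\downarrow0}\,(e^{sA}e^{sB})^{\lfloor t/s\rfloor},\tag{1}$$
$$e^{t[A,B]}=\lim_{r,s\downarrow0}\,(e^{-rA}e^{-sB}e^{rA}e^{sB})^{\lfloor t/(rs)\rfloor}.\tag{2}$$

*(iii) With these operations, $\mathfrak g$ is a complete topological real Lie algebra in the strong resolvent topology. In this topology, $\frac{d}{dr}\big|_{r=0}e^{rA}Be^{-rA}=[A,B]$.*

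If $G\le U(M)$ with $M$ finite, then $AB-BA$ is essentially skew-adjoint by the Murray–von Neumann theorem. Hence $[A,B]=\overline{AB-BA}$, and we recover the main theorem of [1]. Theorem A also covers every SIN group of unitaries. Through the regular representation it covers every locally compact group, and the proof uses no structure theory. Section 6 gives a further example, which has no nontrivial continuous homomorphism into any $U(M)$ with $M$ finite.

The second theorem solves a version of Hilbert's fifth problem for groups of unitaries.

**Theorem B.** *A closed subgroup $G\le U(H)$ is a Banach–Lie group in the strong operator topology if and only if the following two conditions hold.*

*(M) There are a compatible left-invariant metric $d$ and constants $r_0>0$, $K\ge1$ such that, with $|g|=d(g,1)$,*
$$|g|,|g^2|,\dots,|g^n|\le 3r_0\quad\Longrightarrow\quad n|g|\le K|g^n|.$$

*(S) For every identity neighbourhood $W$, the set $\{g^2:g\in W\}$ is an identity neighbourhood.*

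*Condition (M) alone implies that $\mathfrak g$ is a Banach–Lie algebra.*

Condition (M) says that $d$ is a minimal, or weak Gleason, metric [12, 14]. Rosendal [12] obtains one-parameter subgroups from (M) and a dense version of (S), in any completely metrizable group. What is new in Theorem B is the Lie structure.

## 2. Two operator inequalities

Until the end of Section 4, $G$ is closed and locally SIN, and "neighbourhood" means identity neighbourhood in $G$. For a finite list $E$ of vectors, write $\omega_E(y)=\sum_{\zeta\in E}\langle y\zeta,\zeta\rangle$.

Choose a finite list $E_0$ with $c:=\omega_{E_0}(1)\ge1$ such that
$$V:=\{g\in G:\ell(g)\le5\}\subset O,\qquad\text{where }\ \ell(g)=\Big(\sum_{\zeta\in E_0}\|g\zeta-\zeta\|^2\Big)^{1/2}.$$
The function $\ell$ is symmetric and subadditive. By induction, each power $V^k$ has the property required of $O$.

An *increment* is an operator $x=a(v-1)$, with specified $a>0$ and $v\in G$. It is *short* if $\ell(v)\le1$. Increments are normal operators. For increments $x_j=a_j(v_j-1)$, $1\le j\le m$, put
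$$\Delta=\sum_jx_j^*x_j,\quad R=(1+\Delta)^{-1},\quad S=1-R,\quad \Gamma=\frac12\sum_j\big(x_j^*Rx_j+x_jRx_j^*\big).$$
Then
$$\langle S\xi,\xi\rangle=\min_\eta\Big(\|\xi-\eta\|^2+\sum_j\|x_j\eta\|^2\Big),\tag{3}$$
and the minimum is attained at $\eta=R\xi$.

If $x$ is a single increment or an element of $\mathfrak g$, write $F(x)=x^*x(1+x^*x)^{-1}$. Formula (3) holds for $F(x)$, with $\eta\in\operatorname{dom}x$. Since $R\le(1+x_j^*x_j)^{-1}$, normality gives
$$x_j^*Rx_j\le F(x_j),\qquad x_jRx_j^*\le F(x_j),\qquad F(x_j)\le S.\tag{4}$$
By the spectral theorem, $F((e^{sX}-1)/s)\le F(X)$ for $X\in\mathfrak g$ and $s>0$.

Let $\mathcal C$ be the set of self-adjoint $y$ such that $1-y$ lies in the weakly closed convex hull of $G$. Put
$$b=\sum_ja_j^2,\qquad \nu=\frac1{2b}\sum_ja_j^2(\delta_{v_j}+\delta_{v_j^{-1}}),\qquad Q=\int v\,d\nu(v)=1-\frac{\Delta}{2b}.$$
The formulas
$$R=\sum_{k\ge0}\frac{(2b)^k}{(1+2b)^{k+1}}Q^k,\qquad (1+X^*X)^{-1}=\frac12\int_{\mathbb R} e^{-|t|}e^{tX}\,dt$$
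show that $S$ and all the operators $F(x)$ belong to $\mathcal C$.

For $\xi\in H$ and bounded $y\ge0$, define
$$\beta_\xi(y)=\sup_{g\in V}\langle yg\xi,g\xi\rangle+64c\|\xi\|^2\sum_{\zeta\in E_0}\sup_{g\in V}\langle yg\zeta,g\zeta\rangle .$$
This is monotone and sublinear in $y$.

**Lemma 1.** *Given $\xi\in H$, $k\ge1$ and $\varepsilon>0$, there is a finite list $E$ such that, for all $y\in\mathcal C$ and $g\in V^k$,*
$$\langle yg\xi,g\xi\rangle\le\varepsilon+\omega_E(y)\qquad\text{and}\qquad \beta_\xi(y)\le\varepsilon+\omega_E(y).$$

*Proof.* By the locally SIN property, there is a neighbourhood $W$ with $\|hg\xi-g\xi\|^2\le2\varepsilon$ for $h\in W$ and $g\in V^k$. Choose $E$ so that $\sum_{\zeta\in E}\|h\zeta-\zeta\|^2\ge4\|\xi\|^2$ for $h\in G\setminus W$. Then for every $h\in G$,
$$\operatorname{Re}\langle(1-h)g\xi,g\xi\rangle\le\varepsilon+\operatorname{Re}\omega_E(1-h).$$
This inequality passes to the weakly closed convex hull, which proves the first assertion. The second follows by applying the first, with a smaller $\varepsilon$, to $\xi$ and to the vectors of $E_0$. ∎

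The next inequality replaces the trace estimate $\tau(p\vee q)\le\tau(p)+\tau(q)$, on which the theory of affiliated operators rests. Its constants do not depend on $m$ or on the $a_j$.

**Proposition 2.** *If $x_1,\dots,x_m$ are short increments, then $\langle S\xi,\xi\rangle\le\beta_\xi(\Gamma)$ for every $\xi\in H$.*

*Proof.* **Step 1: an identity.** For $x=a(v-1)$, expansion gives
$$x^*Rx+xRx^*=x^*xR+Rx^*x+a^2(v^*Rv+vRv^*-2R).$$
Sum over $j$ and use $\Delta R=R\Delta=S$. With $\rho=b/(1+b)$, the result is
$$S=(1-\rho)\Gamma+\rho\int v^*Sv\,d\nu(v).\tag{5}$$

**Step 2: stopping a random walk.** Let $Z_0=1$ and $Z_{k+1}=Y_{k+1}Z_k$, where the $Y_k$ are independent with law $\nu$. Let $N$ be independent of the walk, with $\mathbb P(N=k)=(1-\rho)\rho^k$ for $k\ge0$. Put
$$\tau_r=\inf\{k:\ell(Z_k)>r\},\qquad p_r=\mathbb P(\tau_r\le N)=\mathbb E\rho^{\tau_r}.$$
By (5), the process
$$\rho^k\langle SZ_k\xi,Z_k\xi\rangle+(1-\rho)\sum_{j<k}\rho^j\langle\Gamma Z_j\xi,Z_j\xi\rangle$$
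is a bounded martingale. Stop it at $\tau_5$ and use $S\le1$. This gives
$$\langle S\xi,\xi\rangle\le\sup_{g\in V}\langle\Gamma g\xi,g\xi\rangle+p_5\|\xi\|^2.\tag{6}$$

**Step 3: the exit probability is quadratically small.** We use the classical arguments of Ottaviani and Hoffmann-Jørgensen. Let $\sigma=\omega_{E_0}(S)$ and $\pi=\mathbb P(\ell(Z_N)>1)$. Since $\mathbb EZ_N=(1+\Delta/2)^{-1}\ge R$, we have
$$\pi\le\mathbb E\,\ell(Z_N)^2\le2\sigma.$$

Given $\tau_2\le N$, the walk $Z'_k=Z_{\tau_2+k}Z_{\tau_2}^{-1}$ and the time $N'=N-\tau_2$ form a fresh copy of $(Z,N)$. If $\ell(Z'_{N'})\le1$, then $\ell(Z_N)>1$. Hence $p_2(1-\pi)\le\pi$, and so $p_2\le2\pi\le4\sigma$.

The increments are short, so $\ell(Z_{\tau_2})\le3$. To have $\tau_5\le N$, the fresh copy must therefore exceed level $2$ by time $N'$. Thus
$$p_5\le p_2^2\le16\sigma^2.\tag{7}$$

**Step 4: a continuity argument.** Put $\gamma=\sum_{\zeta\in E_0}\sup_{g\in V}\langle\Gamma g\zeta,g\zeta\rangle$. By (6), it suffices to prove $p_5\le64c\gamma$. We may assume $64c\gamma<1$.

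Replace every $x_j$ by $tx_j$, where $0<t\le1$. This does not increase $\Gamma$, because $t^2(1+t^2\Delta)^{-1}\le R$. It changes $\sigma$ into a continuous function $\sigma_t$ that tends to $0$ as $t\to0$. Summing (6) over $E_0$ and using (7) gives
$$\sigma_t\le\gamma+16c\sigma_t^2 .$$
If $\sigma_t\le1/(32c)$, it follows that $\sigma_t\le2\gamma<1/(32c)$. So $\sigma_t$ never reaches $1/(32c)$, and $\sigma\le2\gamma$. By (7), $p_5\le64\gamma^2\le64c\gamma$. ∎

**Corollary 3.** *Let $x_1,x_2,\dots$ be a finite or infinite sequence, each term of which is a short increment or an element of $\mathfrak g$. For every $\xi\in H$ there is $\eta\in\bigcap_j\operatorname{dom}x_j$ with*
$$\|\xi-\eta\|^2+\sum_j\|x_j\eta\|^2\le\sum_j\beta_\xi(F(x_j)).$$

*Proof.* At stage $n$, keep only the first $n$ terms. Replace each $x_j\in\mathfrak g$ among them by $(e^{s_nx_j}-1)/s_n$, where $0<s_n\le1/n$ is small enough to make these increments short. Call the resulting terms $x_{j,n}$. Then $F(x_{j,n})\le F(x_j)$.

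By (3), (4) and Proposition 2, there is $\eta_n$ with
$$\|\xi-\eta_n\|^2+\sum_{j\le n}\|x_{j,n}\eta_n\|^2\le\min\Big(\|\xi\|^2,\ \sum_j\beta_\xi(F(x_j))\Big).$$
Pass to a subsequence along which $\eta_n\to\eta$ weakly. For $\zeta\in\operatorname{dom}x_j^*$ we have $x_{j,n}^*\zeta\to x_j^*\zeta$. Hence $\eta\in\operatorname{dom}x_j$ and $\|x_j\eta\|\le\liminf_n\|x_{j,n}\eta_n\|$. Now apply Fatou's lemma. ∎

For positive operators $y,y'$ depending on parameters, write $y\prec y'$ if for every $\xi\in H$ and $\varepsilon>0$ there is a finite list $E$, *independent of the parameters*, such that
$$\langle y\xi,\xi\rangle\le\varepsilon+\omega_E(y').$$
This relation is transitive, is preserved by finite sums, and ignores constant factors. Proposition 2, (4) and Lemma 1 show that, for a fixed number of short increments,
$$S\prec\sum_jF(x_j).\tag{8}$$

The second inequality is an analogue of Gleason's commutator estimate; compare [14].

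**Proposition 4.** *Let $x=a(v-1)$ and $y=a'(w-1)$ be increments with $\ell(v),\ell(w)\le1/5$, and put $z=aa'(v^{-1}w^{-1}vw-1)$. Then, with parameters $a,a',v,w$,*
$$F(z)\prec F(x)+F(y).$$

*Proof.* Put $h=wv\in V$, so that $hz=xy-yx$. Let $x_1,\dots,x_4$ be $x,\ y,\ h^{-1}xh,\ h^{-1}yh$. These four increments and $z$ are short. With $q(\eta)=\sum_{j\le4}\|x_j\eta\|^2$, normality gives
$$|\langle z\eta,\eta'\rangle|=|\langle y\eta,x^*h\eta'\rangle-\langle x\eta,y^*h\eta'\rangle|\le q(\eta)^{1/2}q(\eta')^{1/2}.\tag{9}$$

Let $S_0$ be the operator $S$ of the list $x_1,\dots,x_4$. Let $R,S,\Gamma$ be the operators of the list $x_1,\dots,x_4,z$. We have $\|R^{1/2}z\|\le1$ by (4). Since $q(R^{1/2}\eta')\le\|\eta'\|^2$, (9) also gives $\|R^{1/2}z\eta\|\le q(\eta)^{1/2}$. So for all $\xi$ and $\eta$,
$$\|R^{1/2}z\xi\|\le\|\xi-\eta\|+q(\eta)^{1/2}.$$
Square this and minimize over $\eta$. By (3), $z^*Rz\le2S_0$. The same argument applied to $z^*$ gives $zRz^*\le2S_0$. Thus
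$$\Gamma\le\sum_{j\le4}F(x_j)+2S_0 .$$
Proposition 2, Lemma 1 and (8) now give
$$F(z)\le S\prec\sum_{j\le4}F(x_j)+S_0\prec\sum_{j\le4}F(x_j).$$
Finally, $F(x_3)\prec F(x)$ and $F(x_4)\prec F(y)$ by Lemma 1. ∎

## 3. Limit generators

We use ultrapowers to turn these estimates into convergence statements. Related hulls of locally uniform groups appear in [8].

Fix an ultrafilter $\mathcal U$ on a set $I$. The expressions $\lim_i$ and "almost all $i$" refer to $\mathcal U$. A bounded family $\eta=(\eta_i)$ in $H$ has a class $[\eta]$ in the Hilbert ultrapower $H^{\mathcal U}\supset H$.

Call a family $(g_i)$ in $G$ *moderate* if there is $k$ such that $g_i\in V^k$ for almost all $i$. The moderate families form a group that acts unitarily on $H^{\mathcal U}$. Let $\widetilde H$ be the closed span of the orbit of $H$, and let $\widetilde P$ be the projection onto it. Then $\widetilde P$ commutes with moderate families.

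For every $[\zeta]\in\widetilde H$ and $\varepsilon>0$ there is a neighbourhood $W$ such that
$$\lim_i\sup_{h\in W}\|h\zeta_i-\zeta_i\|\le\varepsilon .\tag{10}$$
For $\zeta_i=g_i\xi$ this is the locally SIN property, and it passes to the closed span. In particular, a family in $G$ that tends to $1$ acts trivially on $\widetilde H$.

An *operator family* $x=(x_i)$, with *flow* $u_i(t)$, is of one of two kinds:

- $x_i=a_i(v_i-1)$ are increments with $\lim_ia_i=\infty$, and $u_i(t)=v_i^{\lfloor ta_i\rfloor}$;
- $x_i\in\mathfrak g$ and $u_i(t)=e^{tx_i}$, in which case we set $a_i=\infty$.

A bounded family $\eta$ is *$x$-regular* if $\eta_i\in\operatorname{dom}x_i$ for almost all $i$ and $\lim_i\|x_i\eta_i\|<\infty$. The family $x$ is *tight* if
$$\lim_{\delta\downarrow0}\lim_i\langle F(\delta x_i)\xi,\xi\rangle=0\qquad\text{for all }\xi\in H.$$
By (3), this holds exactly when every $\xi\in H$ is a limit of classes of $x$-regular families. By Lemma 1, the conjugate of a tight family by a moderate family is tight.

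Let $x$ be tight. For $x$-regular $\eta$ we have
$$\|u_i(t)\xi-u_i(t')\xi\|\le2\|\xi-\eta_i\|+(|t-t'|+1/a_i)\|x_i\eta_i\|.$$
So for every neighbourhood $W$ there is $\delta>0$ such that, for almost all $i$,
$$u_i(t)^{-1}u_i(t')\in W\quad\text{whenever }|t-t'|\le\delta.\tag{11}$$
It follows that each family $(u_i(t))_i$ is moderate, and that $v_i\to1$ in the increment case. By (10) and (11), the flow defines a strongly continuous one-parameter unitary group on $\widetilde H$. We call its generator $\tilde x$ the *limit generator* of $x$. If $\lim_it_i=t$, then $(u_i(t_i))$ also acts on $\widetilde H$ as $e^{t\tilde x}$.

We shall use the following fact:
$$\text{if }\tilde x\text{ vanishes on a dense subspace of }H,\text{ then }\tilde x=0.\tag{12}$$
Indeed, in that case $e^{t\tilde x}$ fixes $H$ pointwise. So $u_i(t)\to1$, and (10) applies.

For a countable set $\mathcal F$ of tight families, call $\eta$ *$\mathcal F$-regular* if it is regular for every member of $\mathcal F$. Put
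$$D_{\mathcal F}=\{\widetilde P[\eta]:\eta\text{ is }\mathcal F\text{-regular}\}.$$

**Lemma 5.** *Let $\mathcal F$ be a countable set of tight families, and let $x\in\mathcal F$.*

*(a) If $\eta$ is $x$-regular, then $\widetilde P[\eta]\in\operatorname{dom}\tilde x$ and $\tilde x\widetilde P[\eta]=\widetilde P[x\eta]$.*

*(b) Every vector of $\widetilde H$ is a limit of classes of $\mathcal F$-regular families.*

*(c) $D_{\mathcal F}$ is a core for $\tilde x$.*

*Proof.* (a) Fix $t>0$. Put $t_i=\lfloor ta_i\rfloor/a_i$, or $t_i=t$ if $a_i=\infty$, and let $J_i=\int_0^{t_i}u_i(s)\,ds$. Then $J_ix_i\eta_i=(u_i(t)-1)\eta_i$.

Let $J$ be the operator on $H^{\mathcal U}$ induced by $(J_i)$. By (10) and (11), on each vector of $\widetilde H$ both $J$ and $J^*$ are approximated by Riemann sums over partitions independent of $i$. So $J$ commutes with $\widetilde P$, and equals $\int_0^te^{s\tilde x}ds$ on $\widetilde H$. Hence
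$$(e^{t\tilde x}-1)\widetilde P[\eta]=\int_0^te^{s\tilde x}\widetilde P[x\eta]\,ds .$$
Divide by $t$ and let $t\downarrow0$.

(b) First let $\xi\in H$ and $\varepsilon>0$, and enumerate $\mathcal F$ as $x^1,x^2,\dots$. By tightness and Lemma 1, there are $\delta_j>0$ with
$$\lim_i\beta_\xi(F(\delta_jx_i^j))<2^{-j}\varepsilon .$$
Let $L_i$ be the set of $j$ such that $\beta_\xi(F(\delta_jx_i^j))<2^{-j}\varepsilon$ and $x_i^j$ is a short increment or an element of $\mathfrak g$. Each $j$ belongs to $L_i$ for almost all $i$.

Apply Corollary 3 to $(\delta_jx_i^j)_{j\in L_i}$. It gives $\eta_i$ with $\|\xi-\eta_i\|^2\le\varepsilon$ and $\|x_i^j\eta_i\|^2\le\varepsilon/\delta_j^2$ for $j\in L_i$. The family $\eta$ is therefore $\mathcal F$-regular.

To approximate $g\xi$ with $g$ moderate, apply this to $g^{-1}\mathcal Fg$ and multiply by $g$. The assertion then passes to the closed span.

(c) The families $(u_i(t))_i$, $t\in\mathbb Q$, generate a countable group of moderate families. Let $\mathcal F'$ consist of all conjugates of members of $\mathcal F$ by this group. By (a) and (b), $D_{\mathcal F'}\subset D_{\mathcal F}\subset\operatorname{dom}\tilde x$, and $D_{\mathcal F'}$ is dense in $\widetilde H$.

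The space $D_{\mathcal F'}$ is invariant under $e^{t\tilde x}$ for rational $t$. Its closure in the graph norm is therefore invariant for all real $t$. A dense invariant subspace of the domain is a core [13, Theorem VIII.11]. ∎

**Lemma 6.** *Let $x,y$ be tight. Let $z$ be an operator family with $z_i\supset x_i+h_iy_i$, where $h_i\in G$ and $h_i\to1$. Then $z$ is tight and $\tilde z=\overline{\tilde x+\tilde y}$.*

*Proof.* Every $\{x,y\}$-regular family is $z$-regular, so $z$ is tight by Lemma 5(b). The family $(h_i)$ commutes with $\widetilde P$ and acts trivially on $\widetilde H$. By Lemma 5(a), $\tilde z=\tilde x+\tilde y$ on $D_{\{x,y,z\}}$, which is a core for $\tilde z$. So the closed skew-symmetric operator $\overline{\tilde x+\tilde y}$ extends the skew-adjoint operator $\tilde z$, and the two are equal. ∎

**Lemma 7.** *Let $x,y$ be tight families of increments. If $\tilde x$ and $\tilde y$ are defined and agree on a dense subspace of $H$, then $\tilde x=\tilde y$.*

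*Proof.* Write $x_i=a_i(v_i-1)$ and $y_i=a_i'(w_i-1)$. We first arrange that the two scales are equal. Put $b_i=\min(a_i,a_i')^{1/2}$, and replace $x_i$ by $b_i(v_i^{\lfloor a_i/b_i\rfloor}-1)$. This does not increase $\|x_i\eta\|$ for any $\eta$, so tightness is preserved. The limit generator is unchanged, because $\lfloor a_i/b_i\rfloor\lfloor tb_i\rfloor/a_i\to t$. Doing the same for $y$, we may assume $a_i=a_i'$.

The family $x^*=(a_i(v_i^{-1}-1))$ is tight, with limit generator $-\tilde x$. Put
$$z_i=a_i(v_i^{-1}w_i-1)=x_i^*+v_i^{-1}y_i .$$
By Lemma 6, $\tilde z=\overline{\tilde y-\tilde x}$. By (12), $\tilde z=0$. Thus $\tilde x=\tilde y$ on their common core $D_{\{x,y\}}$. ∎

We now return from ultrapowers to nets. Let $(x_\alpha)$ be a net in $\mathfrak g$, or a net of increments with $a_\alpha\to\infty$, and let $u_\alpha(t)$ be its flows. A *sample* of the net over $(I,\mathcal U)$ is a family $(x_{\alpha(i)})$ such that, for each $\alpha_0$, we have $\alpha(i)\ge\alpha_0$ for almost all $i$.

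**Lemma 8.** *Suppose that, over every $(I,\mathcal U)$, all samples $x$ are tight and $e^{t\tilde x}|_H$ does not depend on the sample. Then there is $X\in\mathfrak g$ such that $u_\alpha(t)\to e^{tX}$ strongly, locally uniformly in $t$. For every sample, $H$ reduces $\tilde x$, and the part of $\tilde x$ in $H$ is $X$.*

*Proof.* Take $I$ to be the directed set, and let $\mathcal U$ contain its tails. If $u_\alpha(t)\xi$ were not Cauchy, we could choose $\alpha(i),\alpha'(i)\ge i$ giving two samples with different values of $e^{t\tilde x}\xi$. The same holds for $u_\alpha(t)^{-1}\xi$. So $u_\alpha(t)$ converges strongly to a unitary, which lies in $G$.

For every sample this limit equals $e^{t\tilde x}|_H$. It is therefore a strongly continuous group $e^{tX}$, and the last assertion follows.

If the convergence were not locally uniform, there would be a sample, a vector $\xi$ and bounded $t_i$ such that $\|u_{\alpha(i)}(t_i)\xi-e^{t_iX}\xi\|$ is bounded away from $0$. With $t=\lim_it_i$, both terms tend to $e^{tX}\xi$ by (11), a contradiction. ∎

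We obtain a version of Chernoff's product formula [6] in which the derivative is not assumed to be essentially skew-adjoint.

**Proposition 9.** *Let $v_\alpha\in G$ and $a_\alpha\to\infty$. Suppose that $a_\alpha(v_\alpha-1)\zeta\to T\zeta$ for all $\zeta$ in the domain of a densely defined operator $T$. Then $T$ has an extension $X\in\mathfrak g$, and $v_\alpha^{\lfloor ta_\alpha\rfloor}\to e^{tX}$ strongly, locally uniformly in $t$.*

*Proof.* The constant families $\zeta\in\operatorname{dom}T$ are regular for every sample $x$. So $x$ is tight, and $\tilde x\supset T$ by Lemma 5(a). Apply Lemmas 7 and 8. ∎

## 4. Proof of Theorem A

### Domains

Take $I$ to be a single point. Then $\widetilde H=H$, and every $X\in\mathfrak g$ is tight with limit generator $X$. Lemma 5(c) gives the first assertion of (i).

If $X,Y\in\mathfrak g$ agree on a dense subspace, apply Lemma 7 to $n(e^{X/n}-1)$ and $n(e^{Y/n}-1)$, with a free ultrafilter on $\mathbb N$. It gives $e^{tX}=e^{tY}$ for all $t$. This proves (i).

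### Sums

Let $A,B\in\mathfrak g$. On the dense space $\operatorname{dom}A\cap\operatorname{dom}B$ we have $(e^{sA}e^{sB}-1)/s\to A+B$. Proposition 9 gives an extension $C\in\mathfrak g$ of $A+B$ such that the products in (1) converge to $e^{tC}$. Lemma 6, with $I$ a point, gives $C=\overline{A+B}$.

Each vector space axiom for $\dotplus$ holds on a finite intersection of domains, and hence in $\mathfrak g$ by (i). From now on, differences of elements of $\mathfrak g$ are taken in this vector space. Formula (3), Corollary 3 and Lemma 1 give
$$F(A\dotplus B)\prec F(A)+F(B)\qquad(A,B\in\mathfrak g).\tag{13}$$

### Commutators

Take a sample of the net of increments
$$z_{r,s}=\frac1{rs}\big(e^{-rA}e^{-sB}e^{rA}e^{sB}-1\big),\qquad r,s\downarrow0 .$$
Denote it by $z_i=z_{r_i,s_i}$, and put
$$x_i=\frac{e^{r_iA}-1}{r_i},\qquad y_i=\frac{e^{s_iB}-1}{s_i},\qquad h_i=e^{s_iB}e^{r_iA}.$$
The families $x$ and $y$ are tight. For almost all $i$, Proposition 4 applies and gives
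$$F(\delta^2z_i)\prec F(\delta A)+F(\delta B),\tag{14}$$
with lists $E$ independent of $i,\delta,A,B$. So $z$ is tight.

Let $\mathcal F=\{x,y,z\}$, and let $P$ be the projection of $H^{\mathcal U}$ onto $H$. For an $\mathcal F$-regular family $\eta$, let $\eta_0=P[\eta]$ be its weak limit. Since $x_i^*\zeta\to-A\zeta$ for $\zeta\in\operatorname{dom}A$, we have $\eta_0\in\operatorname{dom}A$ and $P[x\eta]=A\eta_0$. Similarly, $\eta_0\in\operatorname{dom}B$ and $P[y\eta]=B\eta_0$.

Now $h_iz_i=x_iy_i-y_ix_i$, where $h_i\to1$, and $\lim_i\|z_i\eta_i\|<\infty$. So for $\zeta\in\operatorname{dom}A\cap\operatorname{dom}B$,
$$\lim_i\langle z_i\eta_i,\zeta\rangle=\lim_i\big(\langle y_i\eta_i,x_i^*\zeta\rangle-\langle x_i\eta_i,y_i^*\zeta\rangle\big)=\theta(\eta_0,\zeta).\tag{15}$$
The left side is bounded in $\zeta$. Writing $T=T_{A,B}$, we obtain
$$PD_{\mathcal F}\subset\operatorname{dom}T.\tag{16}$$
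In particular, $T$ is densely defined.

For $\zeta\in\operatorname{dom}T$, equation (15) and Lemma 5(a) give
$$\langle\tilde z\widetilde P[\eta],\zeta\rangle=-\overline{\theta(\zeta,\eta_0)}=-\langle\widetilde P[\eta],T\zeta\rangle .$$
Since $D_{\mathcal F}$ is a core for the skew-adjoint operator $\tilde z$, it follows that $\tilde z\supset T$.

This holds for every sample. Lemmas 7 and 8 therefore give $C\in\mathfrak g$ extending $T$ such that the products in (2) converge to $e^{tC}$. As $H$ reduces $\tilde z$, the space $PD_{\mathcal F}$ is a core for $C$. By (16), $C=\overline T$. This proves (ii).

We need one more estimate. For $\xi\in H$, the family $\eta_i=(1+z_i^*z_i)^{-1}\xi$ is $z$-regular, and $CP[\eta]=P[z\eta]$ by Lemma 5(a). So (3) gives $\langle F(C)\xi,\xi\rangle\le\lim_i\langle F(z_i)\xi,\xi\rangle$. By (14),
$$F([A,B])\prec F(A)+F(B)\qquad(A,B\in\mathfrak g).\tag{17}$$

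The bracket is antisymmetric and homogeneous by the definition of $T_{A,B}$. For additivity, let $\mathcal F$ contain the families $x,y,z$ of all three pairs $(A,B)$, $(A',B)$ and $(A\dotplus A',B)$. By (16), the dense space $PD_{\mathcal F}$ lies in the domains of the three weak commutators. Testing against the dense space $\operatorname{dom}A\cap\operatorname{dom}A'\cap\operatorname{dom}B$ shows that
$$T_{A\dotplus A',B}=T_{A,B}+T_{A',B}\quad\text{on }PD_{\mathcal F}.$$
By (i), $[A\dotplus A',B]=[A,B]\dotplus[A',B]$.

### Continuity

Scalar multiplication is continuous, because convergence in $\mathfrak g$ is locally uniform convergence of one-parameter groups.

Let $X_\alpha\to X$ and $Y_\alpha\to Y$. Take corresponding samples $x,y,z$ of $X_\alpha$, $Y_\alpha$ and $X_\alpha\dotplus Y_\alpha$. Since $F(\delta X_\alpha)\to F(\delta X)$ strongly, $x$ is tight, and clearly $\tilde x\supset X$. The same holds for $y$. By Lemma 6, $z$ is tight and $\tilde z\supset X\dotplus Y$. Hence $e^{t\tilde z}|_H=e^{t(X\dotplus Y)}$, and Lemma 8 gives $X_\alpha\dotplus Y_\alpha\to X\dotplus Y$. Thus $\mathfrak g$ is a topological vector space.

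Since $\|(1-X)^{-1}\xi-\xi\|^2=\langle F(X)\xi,\xi\rangle$, we have $X_\alpha\to0$ exactly when $F(X_\alpha)\to0$ weakly. So (17) shows that the bracket is continuous at $(0,0)$. A bilinear map of topological vector spaces that is continuous at $(0,0)$ is continuous everywhere.

### The Jacobi identity

In (2), fix $r$ and let $s\downarrow0$. By (1), the products converge to $\exp\big(\tfrac tr(B-e^{-rA}Be^{rA})\big)$. The double limit in (2) is locally uniform in $t$, so
$$\tfrac1r\big(B-e^{-rA}Be^{rA}\big)\to[A,B]\qquad(r\downarrow0).$$
Together with the same statement for $-A$, this proves the derivative formula in (iii).

The maps $\operatorname{Ad}(e^{rA})\colon B\mapsto e^{rA}Be^{-rA}$ preserve the bracket. Differentiating at $r=0$, using bilinearity and continuity of the bracket, gives
$$[A,[B,C]]=[[A,B],C]\dotplus[B,[A,C]].$$

### Completeness

Let $(X_\alpha)$ be a Cauchy net. By (13), for $0<\delta\le1$,
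$$F(\delta X_\alpha)\prec F(X_\alpha-X_{\alpha'})+F(\delta X_{\alpha'}).$$
Given $\xi$ and $\varepsilon$, take the corresponding list $E$. Choose $\alpha'$ so that $\omega_E(F(X_\alpha-X_{\alpha'}))\le\varepsilon$ for all $\alpha\ge\alpha'$, and then let $\delta\downarrow0$. This shows that every sample is tight.

For two samples $x,y$ over the same ultrafilter, the family $z_i=y_i-x_i$ tends to $0$ in $\mathfrak g$. So $\tilde z=0$ by (12). Lemmas 6 and 5(c) give $\tilde x=\tilde y$. By Lemma 8, $X_\alpha$ converges in $\mathfrak g$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

On a Banach–Lie group, take a left-invariant Finsler metric truncated at $1$. Then $|\exp X|$ is comparable to $\|X\|$ near $0$. Conditions (M) and (S) follow from the exponential chart and the identity $(\exp X)^n=\exp(nX)$.

Conversely, let $G\le U(H)$ be closed and satisfy (M). Steps 1 and 4 below follow ideas in [7, 12].

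**Step 1: $G$ is locally SIN.** Let $|f|\le r_0$ and $0<|g|\le r_0$, and put $n=\lfloor r_0/|g|\rfloor$. The first $n$ powers of $f^{-1}gf$ have length at most $3r_0$. By (M),
$$|f^{-1}gf|\le3Kr_0/n\le6K|g|.$$
For $|g|>r_0$ the bound $|f^{-1}gf|\le 6K|g|$ is trivial. Thus $G$ is locally SIN, and
$$d(hgf,hg'f)\le6K\,d(g,g')\qquad\text{whenever }|f|\le r_0.\tag{18}$$
Theorem A now applies. We write $+$ for $\dotplus$.

**Step 2: $\mathfrak g$ is a Banach–Lie algebra.** By continuity and subadditivity,
$$\|X\|:=\sup_{t>0}\frac{|e^{tX}|}{t}=\lim_{t\downarrow0}\frac{|e^{tX}|}{t}.$$
If $|e^{tX}|\le3r_0$ for $0\le t\le1$, then (M) applied to $e^{X/n}$ gives
$$|e^X|\le\|X\|\le K|e^X|.\tag{19}$$
By scaling, $\|X\|$ is always finite. It is a norm by (1).

By (19) and the bound $|e^{tX}|\le|t|\,\|X\|$, the norm topology and the strong resolvent topology have the same null nets. Both are vector topologies, so they coincide. By Theorem A(iii), $\mathfrak g$ is a Banach–Lie algebra, and the derivative formula gives $\operatorname{Ad}(e^X)=e^{\operatorname{ad}X}$.

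**Step 3: the Baker–Campbell–Hausdorff formula holds.** In this step all elements of $\mathfrak g$ lie in a sufficiently small fixed ball, and implied constants are uniform. Formula (1) can be written as
$$e^{-Z}e^{Z+W}=\lim_{n\to\infty}e^{W_{n,n-1}}\cdots e^{W_{n,0}},\qquad W_{n,k}=\tfrac1n e^{-(k/n)\operatorname{ad}Z}W.\tag{20}$$
Hence $d(e^Z,e^{Z+W})=O(\|W\|)$. It follows that
$$d(e^Xe^Y,e^Ye^X)=d\big(\exp(e^{-\operatorname{ad}Y}X),e^X\big)=O(\|X\|\|Y\|).$$

We can rearrange $(e^{X/n}e^{Y/n})^n$ into $e^Xe^Y$ by at most $n^2$ adjacent interchanges. By (18), each interchange costs $O(\|X\|\|Y\|/n^2)$. So
$$d(e^{X+Y},e^Xe^Y)=O(\|X\|\|Y\|).$$
Use this estimate and (18) to merge the factors in (20) one at a time. Each of the $n-1$ merges costs $O(\|W\|^2/n)$. Letting $n\to\infty$ gives
$$d\big(e^{Z+W},e^Ze^{\kappa(Z)W}\big)=O(\|W\|^2),\qquad\kappa(Z)=\int_0^1e^{-s\operatorname{ad}Z}\,ds.\tag{21}$$

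Let $*$ be the local analytic multiplication on $\mathfrak g$ given by the Baker–Campbell–Hausdorff series [5]. The curve $Z(t)=X*(tY)$, $0\le t\le1$, satisfies the standard equation $\kappa(Z(t))Z'(t)=Y$. By (21),
$$d\big(e^{Z(t+s)},e^{Z(t)}e^{sY}\big)=O(s^2).$$
By (18), the curve $t\mapsto e^{Z(t)}e^{-tY}$ moves a distance $O(s^2)$ in time $s$, so it is constant. Thus $e^{X*Y}=e^Xe^Y$.

By (19), $d(e^X,e^Y)$ is now comparable to $\|(-X)*Y\|$, and hence to $\|X-Y\|$. So $\exp$ is a topological embedding near $0$.

**Step 4: $\exp$ is locally onto.** Assume (S). Choose $0<\varepsilon\le r_0$ such that every element of length at most $\varepsilon$ has a square root of length at most $r_0$. Let $K|g|\le\varepsilon$. We construct $g_0=g,g_1,g_2,\dots$ with
$$g_{k+1}^2=g_k,\qquad 2^k|g_k|\le K|g|.$$
Given $g_k$, choose a square root $g_{k+1}$ of length at most $r_0$. For $j\le2^{k+1}$ we have $|g_{k+1}^j|\le2^k|g_k|+r_0\le2r_0$. So (M) gives the required bound on $|g_{k+1}|$.

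The map $\gamma(j/2^k)=g_k^j$ is a homomorphism on the dyadic rationals, and $|\gamma(t)|\le K|g||t|$. Since $G$ is closed in $U(H)$, it extends to a continuous one-parameter subgroup of $G$. Thus $g=e^X$ with $\|X\|\le K|g|$.

So $\exp$ is a local homeomorphism at $0$ that carries $*$ to the group product. Every $\operatorname{Ad}(g)$ is a continuous linear map. The translates of this chart therefore make $G$ a Banach–Lie group [5, Chapter III, §1]. ∎

## 6. Examples and remarks

**Functoriality.** By (1) and (2), a continuous homomorphism between two groups as in Theorem A induces a continuous homomorphism of their Lie algebras. So $\mathfrak g$ depends only on the topological group $G$.

If $\pi$ is any continuous unitary representation of $G$, Theorem A also applies to the group $\{g\oplus\pi(g):g\in G\}$. In particular, $d\pi(A)+d\pi(B)$ is essentially skew-adjoint, with closure $d\pi(A\dotplus B)$.

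**Complexification.** The map $(A,B)\mapsto\overline{A+iB}$ is injective on $\mathfrak g\times\mathfrak g$. Indeed, if two such operators are equal, so are their adjoints. The two pairs then agree on the intersection of the four domains, and Theorem A(i) applies. So the complexification of $\mathfrak g$, a complete topological Lie $*$-algebra, is realized by operators exactly as in [1].

**A group far from finite von Neumann algebras.** Let $L=SL_2(\mathbb R)$, with left regular representation $\lambda$, and let $0<p<1$. Choose a nonzero $f\in C_c^\infty(L)$ supported close to $1$. The length function $\psi_0(g)=\|\lambda(g)f-f\|_2$ is comparable to $\min(1,\|g-1\|)$. Put
$$G=\Big\{g=(g_n)\in L^{\mathbb N}:\ \psi(g):=\sum_n\psi_0(g_n)^p<\infty\Big\},$$
with the complete metric $\psi(g^{-1}h)$.

Conjugations by elements of a compact subset of $L$ are uniformly Lipschitz for $\psi_0$, so $G$ is a locally SIN topological group. By Schoenberg's theorem, $e^{-\psi}$ is positive definite. Its GNS representation embeds $G$ as a closed subgroup of some $U(H)$. So Theorem A applies to $G$ and to all its closed subgroups. The Lie algebra of $G$ is $\ell^p(\mathbb N,\mathfrak{sl}_2(\mathbb R))$, which is not locally convex.

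Every continuous homomorphism from $G$ to a Hausdorff SIN group is trivial. This is because the finitely supported sequences are dense in $G$, and $L$ is generated by unipotent elements, whose conjugacy classes accumulate at $1$.

**The hypothesis cannot be dropped.** A von Neumann algebra $M$ that is not finite contains a copy of $B(\ell^2)$. By von Neumann's theorem, $U(M)$ then has two generators whose common domain is not dense. So for full unitary groups $U(M)$, the locally SIN property is necessary as well as sufficient for the conclusion of Theorem A.

The conclusion can also fail for an extension of an abelian group by a compact group; compare [11]. Let $z\in\mathbb T$ act on $\ell^2$ by $(\xi_n)\mapsto(z^n\xi_n)$. The positive definite function $\exp(-\|\xi\|^2-|z-1|^2)$ embeds $\ell^2\rtimes\mathbb T$ as a closed group of unitaries. Let $A$ generate the circle, and let $B$ generate the line through a vector $\xi$ with $\sum n^2|\xi_n|^2=\infty$. For $t\ne0$, the products in (2) are translations whose norms tend to infinity.

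**A question left open.** We do not know whether $\operatorname{dom}(AB)\cap\operatorname{dom}(BA)$ is always dense under the hypotheses of Theorem A. Whenever it is dense, part (i) shows that $[A,B]$ is the unique element of $\mathfrak g$ extending $AB-BA$.
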